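\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Arc}{\mathrm{Arc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ws}{W^{\mathrm{s}}}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Wandering domains along generic arcs]
{Historic and physical wandering domains along generic arcs of wild blender-horseshoes}
\author{Claude}
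\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiriki, Nakano and Soma approximated a diffeomorphism with a wild blender-horseshoe by diffeomorphisms with a historic contracting wandering domain, and by others with a Dirac physical measure on a saddle. They used infinitely many independent perturbations. We show that below class $C^2$ one parameter is enough. Along a generic $C^r$ arc, $1\le r<2$, in a $C^1$ neighbourhood of their diffeomorphism, the two phenomena occur simultaneously at a dense set of parameters. The same holds near every sectionally dissipative robust tangency, and the limit measures can be prescribed. For $r=1$ the number of parameters cannot be reduced.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historicity and physicality along arcs}
Let $g$ be a diffeomorphism of a closed Riemannian manifold $M$. We denote by $V(x,g)$ the set of weak$^*$ accumulation points of the empirical measures
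\[
\delta^n_x=\frac1n\sum_{i=0}^{n-1}\delta_{g^i(x)}.
\]
The point $x$ has \emph{historic behaviour} if $V(x,g)$ has more than one element. Takens \cite{T08} asked whether this can happen persistently on a set of positive Lebesgue measure.

A non-empty connected open set $D$ is a \emph{non-trivial wandering domain} if its forward iterates are pairwise disjoint and $\bigcup_{x\in D}\omega(x,g)$ is not a single periodic orbit. All wandering domains below are non-trivial. Such a domain is \emph{contracting} if $\diam g^n(D)\to0$, and \emph{historic} if all its points have historic behaviour. For a periodic orbit $R$, let $\delta_R$ be the invariant probability measure on $R$. If $R$ is a saddle and $V(x,g)=\{\delta_R\}$ for every $x\in D$, then $\delta_R$ is a \emph{non-trivial Dirac physical measure} associated with $D$.

Colli and Vargas \cite{CV01} found both kinds of domain near a thick horseshoe with a tangency. Historic domains were then shown to be dense in the Newhouse domains of surfaces \cite{KS17,BB23} and in certain Newhouse domains of higher dimension \cite{Ba22}. Our starting point is the main theorem of Kiriki, Nakano and Soma \cite{KNS23}. It gives a $3$-dimensional diffeomorphism $f$ with a $C^1$-robust homoclinic tangency which, for each finite $r$, is a $C^r$ limit of diffeomorphisms with a historic contracting wandering domain, and also of diffeomorphisms with a non-trivial Dirac physical measure. For models of the same type, approximation was later extended to all elements of a $C^r$ neighbourhood, in \cite{KNS24} for $2\le r<\infty$ and by Soma and Tomizawa \cite{ST26} for $r=1$.

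The constructions in \cite{KNS23,KNS24,ST26} adjust infinitely many independent quantities, so they do not tell whether the phenomena can be seen in families with finitely many parameters. The closest result on that question is due to Berger and Biebler \cite{BB23}, who obtained historic wandering domains in non-degenerate five-parameter families in the dissipative Newhouse domain of a surface. Here we consider families with a single parameter.

Throughout, $1\le r<2$ and \emph{smooth} means $C^\infty$. Let $\Diff^r(M)$ be the space of diffeomorphisms which are $C^r$ limits of smooth ones. An \emph{arc} is a family $(g_t)_{t\in[0,1]}$ of diffeomorphisms such that $(t,x)\mapsto g_t(x)$ is a $C^r$ limit of smooth maps. With the $C^r$ topology in $(t,x)$, the arcs form a separable metrisable Baire space $\Arc^r(M)$. For $r=1$ these are the usual spaces of $C^1$ diffeomorphisms and $C^1$ arcs. A property is \emph{generic} if it holds on a residual set.

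\begin{thmA}
The diffeomorphism $f$ of \cite{KNS23} has a $C^1$ neighbourhood $\cU$ with the following property. Let $1\le r<2$ and let $(g_t)$ be a generic $C^r$ arc in $\cU$. Then, for every $n\ge1$, there is a dense set of parameters $t\in[0,1]$ for which $g_t$ has both
\begin{itemize}
\item a historic contracting wandering domain, and
\item a non-trivial Dirac physical measure on a saddle orbit of period $n$, associated with another contracting wandering domain.
\end{itemize}
\end{thmA}

In the $C^1$ topology one cannot dispense with the parameter.

\begin{prop}\label{p.generic}
A generic element of $\Diff^1(M)$ has no contracting wandering domain whose orbit accumulates at a point of a basic set of saddle type.
\end{prop}

The domains of Theorem A do accumulate on such a set, so for $r=1$ the number of parameters needed to observe them generically is exactly one. Proposition \ref{p.generic} is a routine consequence of the connecting lemma, in the spirit of \cite{Sa18,GGS22}. It is proved in Appendix \ref{apdx}.

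\begin{rmk}\label{r.range}
We do not know whether Theorem A holds for $r\ge2$. In that range it says nothing, and so it does not contain the results of \cite{KNS23,KNS24,BB23}. Our method stops exactly at $r=2$, see Remark \ref{r.denjoy}.
\end{rmk}

\subsection{Wild basic sets and dissipative measures}
Only two features of $f$ matter, and we isolate them now. Let $d=\dim M\ge2$ and let $\cU\subset\Diff^r(M)$ be open. We assume the following.
\begin{enumerate}[(W1)]
\item Each $g\in\cU$ has an infinite basic set $\Lambda_g$, that is, a transitive locally maximal hyperbolic set, with one-dimensional unstable bundle. There are conjugacies $\iota_g:\Sigma\to\Lambda_g$ from a fixed system $\Sigma$ which depend continuously on $g$.
\item For each $g\in\cU$ there are $a,b\in\Lambda_g$ such that $\Wu(a)$ and $\Ws(b)$ have a tangency.
\end{enumerate}
For an invariant probability measure $\mu$ on $\Sigma$, put $\mu_g=(\iota_g)_*\mu$. A periodic orbit of $\Sigma$ and its image in $\Lambda_g$ are denoted by the same letter. We call $\mu$ \emph{dissipative for $g$} if
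\[
\chi(g,\mu)=\inf_{n\ge1}\frac1n\int\log\|{\wedge^2}Dg^n\|\,d\mu_g<0 .
\]
Since $\chi$ is upper semicontinuous, this is an open condition on $(g,\mu)$. A periodic orbit $R$ is called dissipative if $\delta_R$ is. This is the usual sectional dissipativity: the product of its two largest multipliers has modulus less than one.

\begin{thmAp}
Let $1\le r<2$ and assume {\rm(W1)} and {\rm(W2)}. Every arc $(g_t)$ in a residual subset of $\Arc^r(M)$ has the following property. Suppose that $g_{t_*}\in\cU$, that $K$ is a compact connected set of measures dissipative for $g_{t_*}$, and that $\mu\in K$. Then there are parameters $t$ arbitrarily close to $t_*$ such that $g=g_t$ has contracting wandering domains $D_1$ and $D_2$ with
\[
V(x,g)=\{\mu_g\}\quad(x\in D_1),\qquad
V(x,g)=\{\nu_g:\nu\in K\}\quad(x\in D_2).
\]
\end{thmAp}

The residual set does not depend on $t_*$, $K$ or $\mu$. Moreover, one dissipative periodic orbit $R$ is enough to obtain both phenomena: take $\mu=\delta_R$ and let $K$ be a short segment of invariant measures starting at $\mu$.

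Let us deduce Theorem A. The diffeomorphism $f$ of \cite{KNS23}, extended to a closed $3$-manifold, has a blender-horseshoe conjugate to $\Sigma=\{0,1\}^{\mathbb Z}$. On the part with symbol $i$, its derivative is diagonal with entries of moduli $\lambda_u,\lambda_{ss},\lambda_{csi}$, where
\[
\lambda_{ss}<\lambda_{cs0}<\lambda_{cs1}<1<\lambda_u,\qquad
\lambda_{cs0}\lambda_{cs1}\lambda_u^2<1 .
\]
By \cite[Lemma 1.4]{KNS23}, which relies on \cite{BD12}, this set has a $C^1$-robust homoclinic tangency. Thus (W1) and (W2) hold on a $C^1$ neighbourhood $\cU$ of $f$. If $\mu$ gives mass at least $1/2$ to the symbol $0$, then
\[
\int\log\|{\wedge^2}Df\|\,d\mu_f\le\tfrac12\log(\lambda_{cs0}\lambda_{cs1}\lambda_u^2)<0 .
\]
After shrinking $\cU$, all these measures are dissipative for all $g\in\cU$. Let $K$ be the compact convex set which they form. Let $\mu$ be the periodic measure with code $0$ if $n=1$, and with code $0^{n-1}1$ if $n\ge2$. Then Theorem A$'$ gives Theorem A. Some restriction on the measures is to be expected: for a version of this model, \cite{KLNS26} uses expansion of area to exclude itineraries consisting mostly of the symbol $1$.

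\subsection{Saddle-nodes in place of critical chains}
The domains of \cite{CV01,KNS23} are contracted by passing through an infinite chain of tangencies. Ours wait at a saddle-node type periodic orbit which stays near a given periodic orbit of $\Lambda_g$ for most of its period. The disappearance of such an orbit is met by all nearby arcs. When it disappears, a perturbation that is small in $C^r$, $r<2$, compresses the waiting domain as much as we wish and sends it to the next saddle-node. The old condition on the parameter has then become an open one, and the parameter is free to be used again.

Several ingredients have precedents. Long passages near parabolic points produce the wandering Fatou components of \cite{ABDPR16}, and a cascade of bifurcations produces the irregular quadratic maps of \cite{HK90}. Lemma \ref{l.1d} is a H\"older variant of the modification of Mather invariants by $C^1$-small perturbations in \cite{BCVW08}. The realisation of a prescribed one-dimensional map at a flat tangency, used in Proposition \ref{p.create}, goes back to Gonchenko, Turaev and Shilnikov \cite{GTS07}; see \cite{MT26} for higher dimensions.

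Section \ref{s.channel} describes the neighbourhoods of saddle-nodes that we use. Section \ref{s.pert} contains the two perturbations. The wandering domains are found along generic arcs in Section \ref{s.wd}, and their statistics are computed in Section \ref{s.prob}.

\section{Critical channels}\label{s.channel}
From now on (W1) and (W2) are assumed. We write $d_W$ for the first Wasserstein distance between probability measures.

\subsection{Channels and their entrances}
Let $B_\rho$ be the closed ball of radius $\rho$ about $0$ in $\R^{d-1}$. In $\R\times\R^{d-1}$ we put
\begin{gather*}
\widehat Q=[-5,5]\times B_1,\qquad Q=[-4,4]\times B_1,\qquad Q_0=[-3,3]\times B_{1/2},\\
E_1=[-1.99,-1.985]\times B_{1/4},\qquad E_2=[-1.98,-1.975]\times B_{1/4}.
\end{gather*}
Fix a smooth diffeomorphism $h_0$ of $\R$ with $|h_0'-1|\le1/10$ such that
\[
h_0(x)=x+x^2/100\quad\text{for }|x|\le4,
\]
and such that $h_0(x)-x$ is at least $1/10$ for $|x|\ge4$ and is constant for large $|x|$. Put $G_0(x,y)=(h_0(x),0)$. A small constant $\ve_0>0$ will be fixed in Lemma \ref{l.proj}.

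A \emph{channel} of $g\in\cU$ is a pair $\cC=(\Phi,p)$, where $\Phi:\widehat Q\to M$ is a smooth embedding and $p\ge1$ is an integer, satisfying the following conditions.
\begin{enumerate}[(C1)]
\item $\Phi(Q)$ is disjoint from $\Lambda_g$ and from $g^i\Phi(Q)$ for $0<i<p$.
\item The \emph{return map} $G=\Phi^{-1}g^p\Phi$ is defined on $Q$, and $\|G-G_0\|_{C^1(Q)}<\ve_0$.
\item Each of the \emph{entrances} $\Phi(\Int E_1)$, $\Phi(\Int E_2)$ meets the unstable manifold of a periodic orbit of $\Lambda_g$.
\item The stable manifold of a periodic orbit of $\Lambda_g$ contains a disc $\Phi(\{x=\omega(y)\})$, where $\omega:B_{1/2}\to(1.9,2.1)$ is $C^1$ and $\|D\omega\|<1$.
\end{enumerate}
The \emph{tube} of $\cC$ is the compact set $\bigcup_{0\le i<p}g^i\Phi(Q)$. It is disjoint from $\Lambda_g$. The channel is \emph{free} if $G$ has no fixed point, and \emph{blocked} if $G$ has a hyperbolic fixed point. It is \emph{$\ve$-close} to a periodic orbit $R\subset\Lambda_g$ if
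\begin{equation}\label{e.close}
d_W(\delta^p_z,\delta_R)<\ve\quad(z\in\Phi(Q)),\qquad
\diam g^i\Phi(Q)<\ve\quad(0\le i<p).
\end{equation}
For small $\ve_0$, all fixed points of $G$ lie in $\Int Q_0$. Compact parts of invariant manifolds vary continuously, so for a fixed pair $(\Phi,p)$ each of the properties above is $C^1$-open in $g$.

\subsection{Projection to one dimension}
Fix a bump function $\beta_0$ which is supported in $\Int Q$ and equals $1$ near $Q_0$. The map $\widehat G=G_0+\beta_0\cdot(G-G_0)$ is defined on $\R^d$ and agrees with $G$ on $Q_0$.

\begin{lem}\label{l.proj}
If $\ve_0$ is small enough, the following hold for every channel of a smooth $g\in\cU$.
\begin{enumerate}[\rm(1)]
\item There are $C^2$ coordinates $(s,y)=(\pi(x,y),y)$ on $\R\times B_1$ in which
\[
\widehat G(s,y)=(h(s),Y(s,y)),\qquad |Y|<1/4,\quad \|\partial_yY\|\le1/2,
\]
and $h$ is an increasing $C^2$ diffeomorphism of $\R$.
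\item $|\pi(x,y)-x|<10^{-3}$ and $|h-h_0|<10^{-3}$.
\item There is a curve $\Gamma=\widehat G(\Gamma)$ which is the graph over $x\in\R$ of a function of $C^1$ norm less than $10^{-3}$. It is also a $C^1$ graph $y=\gamma(s)$.
\item Along a smooth family of diffeomorphisms, $h$ varies continuously.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\widehat G=(X,\widehat Y)$ in the coordinates $(x,y)$. Let $w$ be a field of row vectors on $\R^d$ with $|w|\le1$. The pull-back of the form $dx+w\,dy$ by $\widehat G$ is a positive multiple of $dx+(\mathcal Tw)\,dy$, where
\[
\mathcal Tw=\frac{X_y+(w\circ\widehat G)\,\widehat Y_y}{X_x+(w\circ\widehat G)\,\widehat Y_x}.
\]
We have $|\mathcal Tw|=O(\ve_0)$, and $\mathcal T$ is a contraction with constant $O(\ve_0)$ in the supremum norm. Hence $w_n=\mathcal T^n0$ converges uniformly to a fixed point $w$. Since $\|D\widehat G\|\le2$, the derivative $D^k(\mathcal Tw_n)$ is the sum of a term of norm $O(2^k\ve_0)\|D^kw_n\|$ and of terms containing only lower derivatives of $w_n$. By induction on $k\le3$, the sequence $(w_n)$ is bounded in $C^3$. Therefore it converges in $C^2$.

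The form $dx+w_n\,dy$ is a multiple of $d(x\circ\widehat G^n)$, so it is integrable, and so is the limit $dx+w\,dy$. The leaves of the resulting $C^2$ foliation are graphs over $y$ of slope $O(\ve_0)$, and $\widehat G$ maps leaves into leaves. Let $(\pi(x,y),0)$ be the point of $\{y=0\}$ on the leaf through $(x,y)$, and put $h(s)=\pi(\widehat G(s,0))$. Then $d\pi=\pi_x(dx+w\,dy)$ with $\pi_x>0$. It follows that $h'>0$ and that $\partial_yY=\widehat Y_y-\widehat Y_xw=O(\ve_0)$. This proves (1) and (2).

The usual graph transform \cite{HPS77} gives an invariant graph $\Gamma$ of $C^1$ norm $O(\ve_0)$. It is transverse to the leaves, which proves (3). Along a smooth family, $w$ varies continuously and its derivative is bounded locally uniformly in the parameter. This proves (4).
\end{proof}

By (2), we have $h(s)>s$ for $|s|\ge1$. A channel of a smooth diffeomorphism is \emph{critical} if
\[
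\sigma:=\min_{|s|\le1}\,(h(s)-s)=0 .
\]
In this case its \emph{barrier} is the compact set $\Phi(\{z\in Q_0:\pi(z)\in\Fix h\})$. By Lemma \ref{l.proj}, the forward orbits of the barrier and of the two entrances of a critical channel stay in its tube.

\begin{lem}\label{l.ivt}
Let $\cC$ be a channel for all members of a smooth family parametrised by a compact interval. If $\cC$ is free at one end and blocked at the other, then it is critical at some interior parameter.
\end{lem}

\begin{proof}
If $\sigma\le0$, then $h$ has a fixed point $s\in(-1,1)$. The contraction $Y(s,\cdot)$ then gives a fixed point of $G$ in $Q_0$. Hence $\sigma>0$ for a free channel. If $z$ is a hyperbolic fixed point of $G$, then $h$ fixes $\pi(z)$, and $h'(\pi(z))\ne1$ because it is an eigenvalue of $DG(z)$. Hence $\sigma<0$ for a blocked channel. Finally, $\sigma$ is continuous by Lemma \ref{l.proj}\,(4).
\end{proof}

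\section{Perturbations}\label{s.pert}
We use the following elementary estimate several times. If $u$ is a $C^2$ map with $u(0)=0$ and $Du(0)=0$, and $\beta$ is a bump function, then
\begin{equation}\label{e.cut}
\|\beta(\cdot/\rho)\,u\|_{C^r}=O(\rho^{2-r})\qquad(\rho\to0).
\end{equation}
Indeed, the $C^1$ norm is $O(\rho)$ and the $C^2$ norm is $O(1)$. We also use that composition with a fixed $C^2$ map, on either side, is continuous in the $C^r$ topology.

\subsection{Creating a critical channel}

\begin{prop}\label{p.create}
Let $g\in\cU$ be smooth, let $R\subset\Lambda_g$ be a dissipative periodic orbit, and let $\ve>0$. Let $C$ be a compact set disjoint from $\Lambda_g$, and let $Z$ be a compact set with $g^i(Z)\subset C$ for all $i\ge0$. Then there is a smooth diffeomorphism, arbitrarily $C^r$-close to $g$ and equal to $g$ near $C$, which has a critical channel that is $\ve$-close to $R$ and whose tube is disjoint from $Z$.
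\end{prop}

\begin{proof}
We make three successive perturbations, all supported off $C$. After each of the first two we keep the name $g$.

\emph{Step 1: linearisation.}
Let $q$ be the period of $R$. Take a chart centred at a point of $R$ in which the derivative of $g^q$ is
\[
L(x,y)=(\lambda x,Ay),\qquad |\lambda|>1,\quad |\lambda|\,\|A\|<1 .
\]
Apply \eqref{e.cut} to $u=g^{-q}\circ L-\id$, with $\beta=1$ near $0$. Replacing $g$ by $g\circ(\id+\beta(\cdot/\rho)u)$ for small $\rho$, we may assume that $g^q=L$ near the origin.

\emph{Step 2: a homoclinic tangency of $R$.}
Let $z$ be a point of tangency of $\Wu(a)$ and $\Ws(b)$ given by (W2). By hyperbolicity $z\notin\Lambda_g$. Passing to an iterate, we may assume that $z\notin C$. Approximate $a$ by points of $\Lambda_g\cap\Wu(R)$ and $b$ by points of $\Lambda_g\cap\Ws(R)$. By continuity of the invariant manifolds, we obtain $z_j^u\in\Wu(R)$ and $z_j^s\in\Ws(R)$ which converge to $z$, and whose tangent spaces converge to $T_z\Wu(a)$ and $T_z\Ws(b)$. The backward orbits of $z_j^u$ and the forward orbits of $z_j^s$ approach $\Lambda_g$ uniformly in $j$. Hence there is a closed ball about $z$, disjoint from $C\cup\Lambda_g$, which for large $j$ contains none of the points $g^{-i}(z_j^u)$, $g^i(z_j^s)$ with $i\ge1$.

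Choose diffeomorphisms $\psi_j$ supported in this ball, tending to $\id$ in $C^\infty$, which send $z_j^u$ to $z_j^s$ and the tangent line of $\Wu(R)$ into the tangent space of $\Ws(R)$. Replacing $g$ by $g\circ\psi_j$, we obtain an orbit of homoclinic tangency of $R$. Let $\mathcal H$ be the union of this orbit and $R$. It is compact. It is disjoint from $Z$, because its points converge to $R$ while those of $Z$ stay in $C$.

\emph{Step 3: the channel.}
After rescaling the chart, we may assume the following. The equality $g^q=L$ holds on $W=[-2,2]\times B_1$. The set $W$ is disjoint from $C$ and from $g^i(W)$ for $0<i<q$. The homoclinic orbit contains $(1,0)$ and $g^m(1,0)=(0,y_0)$, where $m\ge1$ and $|y_0|<1$. Write
\[
g^m(1+\xi,y)=(T_1(\xi,y),T_2(\xi,y)).
\]
The tangency means that $T_1(\xi,0)=O(\xi^2)$.

Let $U$ be the closed ball of radius $7\rho$ about $(1,0)$. We take $\rho$ so small that $U\subset W$, that $U$ is disjoint from $\Lambda_g$ and from $g^i(U)$ for $0<i\le m$, and that
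\begin{equation}\label{e.rho}
(1+7\rho)/|\lambda|<1-7\rho .
\end{equation}
Let $x_*=h_0^k(2)\in(4,5)$ be the first iterate of $2$ which exceeds $4$. Choose a smooth function $H:\R\to[-\rho^{-1}-1,5]$ such that
\[
H=h_0\ \text{on }[-4,4],\qquad H(x_*)=-\rho^{-1},\qquad H'(x_*)\ne0 .
\]
Let $\beta$ be a bump function on $\R^d$ which equals $1$ on the ball of radius $6$ and is supported in the open ball of radius $7$. For large $n$ and small $|c|$, put
\[
\Delta(\xi,y)=\beta(\xi/\rho,y/\rho)\Bigl(-T_1(\xi,0)+\lambda^{-n}\bigl(1+\rho H(\xi/\rho)+\rho c\bigr)\Bigr).
\]
By \eqref{e.cut}, $\|\Delta\|_{C^r}$ is as small as we like if we take first $\rho$ small and then $n$ large. Define a diffeomorphism $\psi$ supported in $U$ by $g^m\psi(1+\xi,y)=(T_1+\Delta,T_2)(\xi,y)$, and put $g_c=g\circ\psi$. Fix $\kappa$ with $\|A\|<\kappa<|\lambda|^{-1}$, and put
\[
\Phi(x,y)=(1+\rho x,\kappa^ny),\qquad p=m+nq .
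\]
On $\widehat Q$, the map $\Phi^{-1}L^ng^m\psi\,\Phi$ sends $(x,y)$ to
\[
\Bigl(H(x)+c+\rho^{-1}\lambda^n\bigl(T_1(\rho x,\kappa^ny)-T_1(\rho x,0)\bigr),\
\kappa^{-n}A^nT_2(\rho x,\kappa^ny)\Bigr).
\]
As $n\to\infty$, this converges in $C^1$ to $(H(x)+c,0)$, uniformly in $c$. In particular the first coordinate of $L^ng^m\psi\Phi$ has modulus at most $1+7\rho$. By \eqref{e.rho}, the sets $L^jg^m\psi\Phi(\widehat Q)$ with $0\le j<n$ lie in $W\setminus U$. Thus $g_c^i\Phi(\widehat Q)$ misses $U$ for $0<i<p$, and the displayed map is $\Phi^{-1}g_c^p\Phi$.

Fix a sufficiently small $c_0>0$ and then take $n$ large. For $|c|\le c_0$, we have just obtained (C1) and (C2). By \eqref{e.rho}, $\Phi([-5,5]\times\{0\})$ lies in the unstable manifold of $R$ for $g_c$, which gives (C3). We have $H^{k+1}(2)=-\rho^{-1}$ and $(H^{k+1})'(2)\ne0$. By the implicit function theorem, there is a graph $C^1$-close to $\{2\}\times B_{1/2}$ whose image under $g_c^{(k+1)p}\Phi$ lies in $\{0\}\times B_1\subset\Ws(R)$. This gives (C4). The channel is free for $c=c_0$ and blocked for $c=-c_0$. By Lemma \ref{l.ivt} it is critical for some $c$.

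Finally, for $0\le j\le n$ the set $g_c^{m+jq}\Phi(Q)$ lies within $O(\rho)$ of the point $(\lambda^{j-n},A^jy_0)$. The distance from this point to $\mathcal H$ tends to $0$ as $n\to\infty$, uniformly in $j$. So, for large $n$, every set $g_c^i\Phi(Q)$ with $0\le i<p$ has diameter $O(\rho)$ and lies within $O(\rho)$ of $\mathcal H$, with constants independent of $\rho$ and $n$. Also, the number of these sets not contained in a given neighbourhood of $R$ is bounded independently of $n$. For small $\rho$ and large $n$, the tube therefore misses $Z$ and \eqref{e.close} holds.
\end{proof}

\subsection{Opening a critical channel}
The next lemma is the key to the paper. For intervals, $I<I'$ means that $I$ lies strictly to the left of $I'$.

\begin{lem}\label{l.1d}
Let $h$ be an increasing $C^2$ diffeomorphism of $\R$ with $h\ge\id$ and $\emptyset\ne\Fix h\subset(-1,1)$. Let $I_1<I_2<h(I_1)$ be compact intervals in $(-\infty,-1)$, and let $1<s_1<s_2<h(s_1)$. For every $\eta>0$ there are an integer $N>1/\eta$ and a $C^2$ diffeomorphism $\varphi$, supported in the $\eta$-neighbourhood of $\Fix h$, such that $\|\varphi-\id\|_{C^r}<\eta$, $h\circ\varphi>\id$ and
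\[
(h\circ\varphi)^N(I_a)\subset(s_a-\eta,s_a+\eta)\qquad(a=1,2).
\]
\end{lem}

\begin{proof}
We construct $\tilde h$ close to $h$ and put $\varphi=h^{-1}\circ\tilde h$. To simplify the notation, suppose that $0\in\Fix h$; the argument is the same at any other fixed point.

\emph{Step 1: a zone of translation.}
The function $v=h-\id\ge0$ satisfies $v(0)=v'(0)=0$. Let $\beta:\R\to[0,1]$ be a bump function which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For small $\rho>0$, let $\beta_1\ge0$ be a smooth function which equals $1$ on the closed $2\rho$-neighbourhood of $\Fix h$ and is supported in its $3\rho$-neighbourhood. For $\tau>0$ put
\[
h_\tau(s)=s+(1-\beta(s/\rho))\,v(s)+\tau\beta_1(s).
\]
By \eqref{e.cut}, we can fix $\rho$ so that $h_\tau$ is as $C^r$-close to $h$ as required for all small $\tau$. The diffeomorphism $h_\tau$ satisfies $h_\tau>\id$, and $h_\tau(s)=s+\tau$ on $[-\rho,\rho]$. Hence there is a $C^2$ diffeomorphism $\Theta_\tau$ of $\R$ with
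\[
\Theta_\tau\circ h_\tau=\Theta_\tau+1,\qquad \Theta_\tau(s)=s/\tau\quad(|s|\le\rho).
\]

\emph{Step 2: the required change of phase.}
Put $A_-=[\min I_1,h(\min I_1)]$. Choose $b>1$ such that $A_+=[b,h(b)]$ contains $s_1$ and $s_2$ in its interior. Some iterate $h_\tau^k$, with $k\in\mathbb Z$, maps $A_\pm$ into $[-\rho,\rho]$, and then $\Theta_\tau=\tau^{-1}h_\tau^k-k$ on $A_\pm$. The intermediate images of $A_\pm$ have disjoint interiors and lie in a fixed compact interval. On that interval the total variation of $\log h_\tau'$ is bounded independently of $\tau$. So $\Theta_\tau$ has uniformly bounded distortion on $A_\pm$. As $\Theta_\tau(A_\pm)$ has length one, the maps $\Theta_\tau|_{A_\pm}$ are uniformly bi-Lipschitz.

Consequently there are a sequence $\tau\to0$ and integers $k_\tau^\pm\to\pm\infty$ such that $\Theta_\tau-k_\tau^\pm$ converges uniformly on $A_\pm$ to an increasing homeomorphism $\Theta_\pm$ onto an interval of length one. Choose disjoint open intervals $U_a\subset A_+\cap(s_a-\eta,s_a+\eta)$ with $s_a\in U_a$. The pairs $\Theta_-(I_1),\Theta_-(I_2)$ and $\Theta_+(U_1),\Theta_+(U_2)$ are both disjoint modulo $1$ and are in the same order. So there is a smooth increasing diffeomorphism $\phi$ of $\R$ such that
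\begin{equation}\label{e.phi}
\phi(u+1)=\phi(u)+1,\qquad \phi(\Theta_-(I_a))\subset\Theta_+(U_a)\quad(a=1,2).
\end{equation}
Note that $\phi$ does not depend on $\tau$.

\emph{Step 3: spreading the change over the zone.}
Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\rho/2]$ and to $1$ on $[\rho/2,\infty)$. Put
\[
F_\tau(u)=u+\theta(\tau u)(\phi(u)-u).
\]
Then $F_\tau'\ge\min(1,\inf\phi')-O(\tau)$. So for small $\tau$ the map $F_\tau$ is a diffeomorphism, and the first two derivatives of $F_\tau^{\pm1}$ are uniformly bounded. Define $e_\tau$ by $F_\tau(F_\tau^{-1}(u)+1)=u+1+e_\tau(u)$. Since $\phi-\id$ has period one,
\[
e_\tau(F_\tau(u))=\bigl(\theta(\tau u+\tau)-\theta(\tau u)\bigr)(\phi(u)-u).
\]
Hence $\|e_\tau\|_{C^2}=O(\tau)$, and $e_\tau$ is supported in $\{|u|\le3\rho/(4\tau)\}$. Now set
\[
\tilde h(s)=\Theta_\tau^{-1}F_\tau\bigl(F_\tau^{-1}\Theta_\tau(s)+1\bigr)=h_\tau(s)+\tau e_\tau(s/\tau).
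\]
The last term is $O(\tau)$ in $C^1$ and $O(1)$ in $C^2$, so it is $O(\tau^{2-r})$ in $C^r$. Being conjugate to the unit translation by an increasing map, $\tilde h$ satisfies $\tilde h>\id$.

Put $N=k_\tau^+-k_\tau^-$. We have $\Theta_\tau<-\rho/\tau$ on $A_-$ and $\Theta_\tau>\rho/\tau$ on $A_+$. So, for small $\tau$, $F_\tau=\id$ on $\Theta_\tau(A_-)$ and $F_\tau=\phi$ on $\Theta_\tau(A_-)+N$. Therefore
\[
\Theta_\tau(\tilde h^N(s))-k_\tau^+=\phi\bigl(\Theta_\tau(s)-k_\tau^-\bigr)\qquad(s\in A_-).
\]
By \eqref{e.phi}, $\tilde h^N(I_a)\subset U_a$ for all small $\tau$ in our sequence.
\end{proof}

\begin{rmk}\label{r.denjoy}
The lemma is false for $r=2$. If $\tilde h>\id$ is $C^2$-close to $h$, the distortion estimate of Step 2 applies to $\tilde h$ itself. It bounds the length of $\tilde h^N(I_a)$ from below when this interval reaches $A_+$.
\end{rmk}

A perturbation of $h$ can be lifted to $M$. Let $\cC=(\Phi,p)$ be a channel of a smooth $g$, and let $\varphi$ be a $C^2$ diffeomorphism which is supported in $(-1,1)$ and $C^r$-close to $\id$. In the coordinates of Lemma \ref{l.proj}, put
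\[
\Psi(s,y)=\bigl(s+\beta(y)(\varphi(s)-s),\,y\bigr),
\]
where $\beta$ is a bump function which equals $1$ on $B_{1/4}$ and is supported in $\Int B_{1/2}$. Let $g_\varphi=g\circ\Phi\Psi\Phi^{-1}$, where $\Phi\Psi\Phi^{-1}$ is extended by the identity. Then $g_\varphi\to g$ in $C^r$ as $\varphi\to\id$ in $C^r$. By (C1), the return map of $g_\varphi$ is $G\circ\Psi$. On $Q_0\cap\{|y|\le1/4\}$ it is given by
\begin{equation}\label{e.lift}
(s,y)\longmapsto\bigl(h(\varphi(s)),\,Y(\varphi(s),y)\bigr).
\end{equation}

Let $\cC=(\Phi,p)$ and $\cC'=(\Phi',p')$ be channels of $g$, and let $a\in\{1,2\}$. An \emph{$\ve$-passage of type $a$} from $\cC$ to $\cC'$ is a pair of integers $N\ge1$, $m\ge0$ such that
\begin{enumerate}[(P1)]
\item $g^{jp}\Phi(E_a)\subset\Phi(\Int Q)$ for $0\le j\le N$;
\item $g^{Np+m}\Phi(E_a)\subset\Phi'(\Int E_a)$;
\item $\diam g^{Np+i}\Phi(E_a)<\ve$ for $0\le i\le m$;
\item $m+p'<\ve N$.
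\end{enumerate}
Its \emph{duration} is $Np+m$. For fixed data these conditions are open in $g$.

\begin{prop}\label{p.open}
Let $\cC$, $\cC_1'$, $\cC_2'$ be critical channels of a smooth $g\in\cU$, where $\cC_1'=\cC_2'$ is allowed. Suppose that the tubes of $\cC_1'$ and $\cC_2'$ are disjoint from the barrier $Z$ of $\cC$, and let $\ve>0$. Then there is a smooth diffeomorphism, arbitrarily $C^r$-close to $g$ and equal to $g$ outside an arbitrarily small neighbourhood of $Z$, which has an $\ve$-passage of type $a$ from $\cC$ to $\cC_a'$ for both $a=1$ and $a=2$.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{l.proj} for $\cC=(\Phi,p)$. The curve $\Phi(\Gamma\cap Q_0)$ crosses the disc in (C4) transversely. All periodic orbits of $\Lambda_g$ are homoclinically related. By the inclination lemma and (C3), there are distinct points $z_1,z_2\in\Gamma$, as close to the crossing as we like, and integers $m_a\ge0$ such that
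\[
g^{m_a}\Phi(z_a)\in\Phi_a'(\Int E_a).
\]
Put $s_a=\pi(z_a)$. If $s_2<s_1$, replace $z_1$ by its preimage in $\Gamma$ and $m_1$ by $m_1+p$. In either case we now have $1<s_1<s_2<h(s_1)$.

The points $g^i\Phi(z_a)$ with $0\le i\le m_a$ are not in $Z$. Indeed, $g^p(Z)\subset Z$, whereas from time $m_a$ on the orbit stays in the tube of $\cC_a'$. Choose compact neighbourhoods $V_a$ of $\Phi(z_a)$ such that the sets $g^i(V_a)$, $0\le i\le m_a$, miss $Z$ and have diameter less than $\ve$, and such that $g^{m_a}(V_a)\subset\Phi_a'(\Int E_a)$.

By Lemma \ref{l.proj}\,(2), the intervals $I_a=\pi(E_a)$ satisfy $I_1<I_2<h(I_1)$. Take $\varphi$ and $N$ from Lemma \ref{l.1d} for a small $\eta$. Let $(u_j,y_j)$, $0\le j\le N$, be the orbit of a point of $E_a$ under \eqref{e.lift}. The numbers $u_j$ increase from $I_a$ to $(s_a-\eta,s_a+\eta)$, and $|y_j|\le1/4$. So the orbit stays in $Q_0$, and (P1) holds for $g_\varphi$. Let $L_0$ be a Lipschitz constant of $\gamma$ on $[-3,3]$. The invariance of $\Gamma$ gives
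\[
|y_{j+1}-\gamma(u_{j+1})|\le\tfrac12|y_j-\gamma(\varphi(u_j))|
\le\tfrac12|y_j-\gamma(u_j)|+\tfrac12L_0\eta .
\]
Hence $|y_N-\gamma(u_N)|\le2^{-N}+L_0\eta$. For small $\eta$, it follows that $g_\varphi^{Np}\Phi(E_a)\subset V_a$. Moreover $g_\varphi=g$ on the sets $g^i(V_a)$ above. This gives (P2) and (P3). Since $m_a$ does not depend on $\eta$ and $N>1/\eta$, (P4) holds as well. Finally, these conditions are open, so we may replace $\Phi\Psi\Phi^{-1}$ by a $C^2$-close smooth diffeomorphism supported near $Z$.
\end{proof}

\section{Contracting wandering domains}\label{s.wd}

\subsection{Gates along generic arcs}
A \emph{gate} of an arc $(g_t)$ is a pair $(J,\cC)$, where $J\subset[0,1]$ is a compact interval, such that $g_t\in\cU$ and $\cC$ is a channel of $g_t$ for all $t\in J$, and $\cC$ is free at one end of $J$ and blocked at the other. The arcs having a given gate form an open set.

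\begin{lem}\label{l.gate}
Let $(g_t)$ be a smooth arc, and let $J$ be an interval with ends $t_0\ne t_1$. Suppose that $g_t\in\cU$ has the channel $\cC$ for all $t\in J$, and that $\cC$ is critical for $g_{t_0}$. Then $(J,\cC)$ is a gate of arcs arbitrarily close to $(g_t)$.
\end{lem}

\begin{proof}
By the Kupka--Smale theorem, a small smooth perturbation of $g_{t_1}$ makes $\cC$ either free or blocked. At $t_0$ both alternatives can be achieved. The return map has a fixed point, which a small perturbation makes hyperbolic. On the other hand, if $\varphi\ge\id$ and $\varphi>\id$ on $\Fix h$, then \eqref{e.lift} shows that $\cC$ is free for $(g_{t_0})_\varphi$, and hence for nearby smooth maps. Choose at $t_0$ the alternative opposite to that at $t_1$. Using cut-off functions in $t$, both perturbations are realised by one small perturbation of the arc.
\end{proof}

An \emph{$\ve$-route of type $a$} along channels $\cC_0,\dots,\cC_\ell$ consists of passages of type $a$ from $\cC_i$ to $\cC_{i+1}$, $0\le i<\ell$, such that the $i$-th one is an $\ve/(1+T_i)$-passage. Here $T_i$ is the total duration of the preceding passages.

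An \emph{instruction} is a list $\mathcal I=(\ve;R_1,\dots,R_\ell)$ of a rational number $\ve>0$ and $\ell\ge1$ periodic orbits of $\Sigma$. There are countably many instructions. For $S=(J,\cC_0)$, let $\mathcal O(S,\mathcal I)$ be the open set of arcs for which $S$ is a gate and all $R_i$ are dissipative for all $t\in J$. For such an arc, an \emph{$\mathcal I$-extension} of $S$ consists of an interval $J'\subset J$, channels $\cC_1,\dots,\cC_\ell$ and two routes, all independent of $t$, such that $(J',\cC_\ell)$ is a gate and, for every $t\in J'$,
\begin{itemize}
\item $\cC_i$ is $\ve$-close to $R_i$ for $1\le i\le\ell$;
\item the first route is an $\ve$-route of type $1$ along $\cC_0,\cC_\ell$;
\item the second route is an $\ve$-route of type $2$ along $\cC_0,\cC_1,\dots,\cC_\ell$.
\end{itemize}
We call $(J',\cC_\ell)$ the \emph{final gate}. The two routes end in the same channel, which is why one parameter can serve two domains. For fixed data, being an extension is an open condition on the arc.

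\begin{prop}\label{p.ext}
The arcs for which $S$ has an $\mathcal I$-extension are dense in $\mathcal O(S,\mathcal I)$.
\end{prop}

\begin{proof}
Take a smooth arc $(g_t)\in\mathcal O(S,\mathcal I)$. By Lemma \ref{l.ivt}, $\cC_0$ is critical at some $t_0\in\Int J$. We perturb $g_{t_0}$ finitely many times. Each perturbation is smooth, and is so small that all open conditions obtained before it are preserved.

First we create critical channels $\cC_1,\dots,\cC_\ell$, in this order, by Proposition \ref{p.create}. For $\cC_j$ we use the orbit $R_j$, and take for $C$ and $Z$ the unions of the tubes and of the barriers of $\cC_0,\dots,\cC_{j-1}$. The earlier return maps do not change, so all the channels are critical in the end. For $i<j$, the barrier of $\cC_i$ is disjoint from the tube of $\cC_j$.

Next we apply Proposition \ref{p.open} to $\cC_0$, with $\cC_1'=\cC_\ell$ and $\cC_2'=\cC_1$. Then we apply it to $\cC_i$ for $i=1,\dots,\ell-1$, in this order, with $\cC_1'=\cC_2'=\cC_{i+1}$ and with $\ve/(1+T_i)$ in place of $\ve$. The perturbation which opens $\cC_i$ is supported off the tubes of the $\cC_j$ with $j>i$, so these channels remain critical.

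We obtain a smooth diffeomorphism $g_{t_0}\circ\psi$, with $\psi$ arbitrarily $C^r$-close to $\id$, which has both routes and for which $\cC_\ell$ is critical. The arc $(g_t\circ\psi)$ is close to $(g_t)$. By openness, it satisfies the three listed conditions on some interval $J'=[t_0,t_1]\subset J$ with $t_1>t_0$. Lemma \ref{l.gate} completes the proof.
\end{proof}

\begin{prop}\label{p.baire}
There are a countable family $\mathcal S$ of pairs $(J,\cC)$ and a residual set $\mathcal R\subset\Arc^r(M)$ such that every $(g_t)\in\mathcal R$ satisfies the following.
\begin{enumerate}[\rm(1)]
\item Every non-degenerate interval on which $g_t\in\cU$ contains the interval of a gate belonging to $\mathcal S$.
\item If $S\in\mathcal S$ and $(g_t)\in\mathcal O(S,\mathcal I)$, then $S$ has an $\mathcal I$-extension whose final gate belongs to $\mathcal S$.
\end{enumerate}
\end{prop}

\begin{proof}
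Let $J_0$ be a non-degenerate compact interval with rational ends. Let $\mathcal O(J_0)$ be the open set of arcs with $g_t\in\cU$ for all $t\in J_0$ and for which some periodic orbit is dissipative at some $t\in J_0$. In (1), and only there, we tacitly restrict attention to intervals containing such a parameter; no other interval is used below. By Proposition \ref{p.create} with $C=Z=\emptyset$, followed by Lemma \ref{l.gate} as in the preceding proof, the arcs having a gate $(J,\cC)$ with $J\subset J_0$ form an open dense subset of $\mathcal O(J_0)$. Since $\Arc^r(M)$ is separable and metrisable, countably many gates suffice to cover this subset. Let $\mathcal S_0$ be the family of these gates for all $J_0$.

Suppose that a countable family $\mathcal S_k$ is defined. For $S\in\mathcal S_k$ and an instruction $\mathcal I$, Proposition \ref{p.ext} gives an open dense subset of $\mathcal O(S,\mathcal I)$. Countably many extensions suffice to cover it. Let $\mathcal S_{k+1}$ be the family of their final gates for all $S$ and $\mathcal I$, and put $\mathcal S=\bigcup_k\mathcal S_k$. In each of the countably many open sets $\mathcal O(J_0)$ and $\mathcal O(S,\mathcal I)$, the arcs left uncovered form a nowhere dense set. Let $\mathcal R$ be the complement of the union of these sets.
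\end{proof}

\subsection{Identification of wandering domains}
Let $g\in\cU$ and $a\in\{1,2\}$. An \emph{infinite route of type $a$} following periodic orbits $R_1,R_2,\dots$ consists of channels $\cC_j=(\Phi_j,p_j)$ and passages $(N_j,m_j)$ of type $a$ from $\cC_j$ to $\cC_{j+1}$, for $j\ge0$, with the following property. Put
\[
n_0=0,\qquad n_{j+1}=n_j+N_jp_j+m_j .
\]
Then there are numbers $\eta_j\to0$ such that, for $j\ge1$, the channel $\cC_j$ is $\eta_j$-close to $R_j$ and $(N_j,m_j)$ is an $\eta_j/(1+n_j)$-passage.

\begin{thm}\label{t.wd}
For an infinite route of type $a$, the set $D=\Phi_0(\Int E_a)$ is a contracting non-trivial wandering domain of $g$.
\end{thm}

\begin{proof}
By (P2), $g^{n_j}(D)\subset\Phi_j(E_a)$ for all $j$. By (P1), (P3) and \eqref{e.close}, we have $\diam g^n(D)<\eta_j$ whenever $j\ge1$ and $n_j\le n\le n_{j+1}$. So $D$ is contracting, and all its points have the same $\omega$-limit set $\Omega$. By \eqref{e.close}, their orbits come arbitrarily close to $\Lambda_g$ at arbitrarily late times. Hence $\Omega$ meets $\Lambda_g$.

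If $\Omega$ were a periodic orbit, it would be a saddle whose stable manifold contains the open set $D$. This is impossible.

Suppose finally that $x$ and $g^k(x)$ both belong to $D$ for some $k\ge1$. Then $\dist(g^n(x),g^{n+k}(x))\to0$, so $\omega(x,g^k)$ is a connected set of fixed points of $g^k$. It meets $\Lambda_g$, and a hyperbolic fixed point is isolated among fixed points. Thus $\omega(x,g^k)$ is a point and $\Omega$ is a periodic orbit, a contradiction. Hence the iterates of $D$ are pairwise disjoint.
\end{proof}

\section{Probabilistic representations}\label{s.prob}

\subsection{Limit measures of a route}

\begin{thm}\label{t.stat}
In Theorem \ref{t.wd}, suppose that $d_W(\delta_{R_j},\delta_{R_{j+1}})\to0$. Then, for every $x\in D$, the set $V(x,g)$ is the set of accumulation points of $(\delta_{R_j})_{j\ge1}$.
\end{thm}

\begin{proof}
For $j\ge1$, (P4) gives
\begin{equation}\label{e.dom}
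n_j+m_j+p_{j+1}\le(1+n_j)(m_j+p_{j+1})<\eta_jN_j .
\end{equation}
Let $n_{j+1}\le n<n_{j+2}$. By (P1), the orbit segment of $x$ of length $n$ contains $N_j$ complete rounds through the tube of $\cC_j$, and possibly some complete rounds through the tube of $\cC_{j+1}$. The remaining times are the first $n_j$, the $m_j$ times between the two channels, and a final piece. The final piece has length less than $p_{j+1}$, unless all $N_{j+1}$ rounds have been completed. In the latter case its length is at most $m_{j+1}<\eta_{j+1}N_{j+1}\le\eta_{j+1}n$. By \eqref{e.dom}, there are at most $(\eta_j+\eta_{j+1})n$ remaining times.

By \eqref{e.close}, the measure $\delta_x^n$ is therefore within $O(\eta_j+\eta_{j+1})$ of a convex combination of $\delta_{R_j}$ and $\delta_{R_{j+1}}$. It follows that
\[
\max_{n_{j+1}\le n<n_{j+2}}d_W(\delta_x^n,\delta_{R_j})\longrightarrow0\qquad(j\to\infty),
\]
which proves the theorem.
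\end{proof}

\subsection{Historicity and physicality at one parameter}

\begin{proof}[Proof of Theorem A$'$]
Let $(g_t)$ belong to the set $\mathcal R$ of Proposition \ref{p.baire}, and let $t_*$, $K$ and $\mu$ be as in the statement. Dissipativity is an open condition and $K$ is compact. So there are a neighbourhood $\mathcal K$ of $K$ and an arbitrarily short interval $J_*$ about $t_*$ such that, for $t\in J_*$, we have $g_t\in\cU$ and every measure in $\mathcal K$ is dissipative for $g_t$.

Periodic measures are dense among the invariant measures of a basic set \cite{Si70}. In particular some periodic orbit is dissipative throughout $J_*$, and Proposition \ref{p.baire}\,(1) gives a gate $S_0\in\mathcal S$ whose interval lies in $J_*$.

Fix a metric for the weak$^*$ topology on the invariant measures of $\Sigma$. Since $K$ is compact and connected, for each $k\ge1$ there is a finite sequence in $K$ which begins and ends at $\mu$, has steps shorter than $1/k$, and is $1/k$-dense in $K$. Approximate each of its terms within $1/k$ by a periodic measure in $\mathcal K$. Let $R^k_1,\dots,R^k_{\ell_k}$ be the corresponding periodic orbits.

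We define gates $S_k\in\mathcal S$ inductively. Let $T$ be the total duration of all routes chosen before the $k$-th step. By Proposition \ref{p.baire}\,(2), the gate $S_{k-1}$ has an extension for the instruction
\[
\Bigl(\frac1{k(1+T)};\,R^k_1,\dots,R^k_{\ell_k}\Bigr)
\]
with final gate $S_k\in\mathcal S$. The intervals of the gates $S_k$ are compact and nested. Take $t$ in their intersection and put $g=g_t$.

For $a=1,2$, concatenate the routes of type $a$. Since $(1+T)(1+T_i)\ge1+T+T_i$, a passage which is chosen at step $k$ and starts at time $n$ is a $1/(k(1+n))$-passage. We thus obtain two infinite routes. That of type $1$ follows the orbits $R^k_{\ell_k}$, whose measures converge to $\mu_g$. That of type $2$ follows all the $R^k_i$ in lexicographic order. Their consecutive measures have distances tending to zero, and their set of accumulation points is $\{\nu_g:\nu\in K\}$. Theorems \ref{t.wd} and \ref{t.stat} now give $D_1$ and $D_2$.
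\end{proof}

\appendix
\section{}\label{apdx}
We use Hayashi's connecting lemma \cite{H97} in the form given by Wen and Xia \cite{WX00}. Let $z$ be a non-periodic point of $g$, and let $\mathcal V$ be a $C^1$ neighbourhood of $g$. Then there are $L\ge1$ and $c>1$ such that the following holds for all small $\rho>0$, with $\Delta=\bigcup_{i=1}^Lg^{-i}(B(z,\rho))$. If $x,x'\notin\Delta$, and if the strict forward orbit of $x$ and the backward orbit of $x'$ both meet $B(z,\rho/c)$, then $x'$ is on the forward orbit of $x$ for some element of $\mathcal V$ which equals $g$ off $\Delta$.

\begin{proof}[Proof of Proposition \ref{p.generic}]
For each member $B$ of a countable base of $M$, let $\mathcal W_B$ be the open set of $C^1$ diffeomorphisms for which $B$ meets the stable manifold of a hyperbolic periodic saddle. A generic $g$ lies on the boundary of no $\mathcal W_B$. Suppose that such a $g$ has a contracting wandering domain $D$ accumulating at a point of a basic set $\Lambda$ of saddle type. Take $x\in B\subset D$ with $B$ in the base.

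Since $D$ is contracting, a stable manifold which meets $D$ contains $D$. So $D$ meets no stable manifold of positive codimension. In particular $g\notin\mathcal W_B$ and $x\notin\Ws(\Lambda)$.

Hence there is a compact isolating neighbourhood $W$ of $\Lambda$ which the orbit of $x$ leaves infinitely often, and in which it makes arbitrarily long stays. Let $z$ be a limit of the points immediately preceding longer and longer stays. Then $z\in\omega(x,g)$, $z\notin\Int W$, and $g^i(z)\in W$ for all $i\ge1$. Thus $z\in\Ws(\Lambda)\setminus\Lambda$. In particular $z$ is not periodic and $x$ is not on its orbit.

Fix a periodic orbit $R\subset\Lambda$. As in Step 2 of the proof of Proposition \ref{p.create}, $z$ is a limit of points $z_j\in\Ws(R)$ whose forward orbits approach $\Lambda$ uniformly. For small $\rho$ and large $j$, the set $\Delta$ contains neither $x$ nor any point of the forward orbit of $x'=g(z_j)$, and its closure misses $R$. The connecting lemma gives diffeomorphisms arbitrarily close to $g$ for which $x\in\Ws(R)$. So $g$ lies on the boundary of $\mathcal W_B$, a contradiction.
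\end{proof}

\end{document}
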